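# Arbitrarily Sharp Noise-free Stochastic Resonance in Rings of Chaotic Neural Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a deterministic network of chaotic excitatory-inhibitory neural pairs shows stochastic resonance (SR) in the amplitude of its response, as a function of both the signal frequency and the distance from crisis. The network is a ring of $N$ pairs linked by bistable relay neurons and driven by a weak period-2 clock. Near the crisis its linear response is obtained in closed form. Two pairs already give a maximum in both variables. For large $N$ the peaks lie at odd multiples of $1/(2\langle n\rangle)$, where $\langle n\rangle$ is the mean residence time, and the first has quality factor $N/\pi$. The signal may be arbitrarily weak. The proof rests on a reduction of networks with feedback to Markov chains, valid for any weak input and uniform in the starting time. The same reduction shows that the single additively driven pair, in which the effect was originally reported, is asymptotically insensitive to weak signals at its switching frequency.

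PACS nos.: 05.40.-a, 05.45.-a

## 1. Introduction

In stochastic resonance, noise makes a bistable system hop between its states in partial synchrony with a weak periodic signal [1, 2]. Chaos can supply the hopping instead. Just after two chaotic attractors merge in a crisis, an orbit moves between their remnants at irregular times, and a signal can bias these transitions [3]. Neural examples are reviewed in [4].

Sinha [5] reported a stronger property in simulations of a piecewise linear map and of an excitatory-inhibitory neural pair: a resonance in *frequency*, near $\omega=1/(2\langle n\rangle)$. The evidence was the non-monotonic strength $P_j$ of the peaks of the residence time distribution, the criterion of [6]. Spatiotemporal SR in networks of such pairs was left as an open problem. However, $P_j$ has a maximum in $\omega$ even without a signal, as Choi, Fox and Jung observed [7] (see also the reply [8]). A maximum of the output amplitude at the signal frequency would be unambiguous, but in two-state rate theory the linear response decreases monotonically with frequency [9].

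Rigorous reductions of chaotic switching to a Markov chain are known for single interval maps, either autonomous [10, 11] or randomly perturbed [12, 13]. For a lattice of maps, Schmüser, Just and Kantz derived a kinetic Ising model by perturbation theory [14]. Response peaks in frequency are known in *stochastic* excitable systems [15, 16]. To our knowledge, no such resonance has been proved for crisis-induced switching in a deterministic network.

Here we prove one, and show that it can be made arbitrarily sharp. In Section 2 the driven pair is put in an exact normal form. In Section 3 networks of pairs are reduced to Markov chains (Theorem 1), and the single pair is re-examined. In Section 4 we construct the ring and compute its response (Theorem 2). We close with a discussion of the scope of the results.

## 2. The neural pair model

Let $F_a(u)=\max(-1,\min(1,au))$. The effective potential of the pair of [5], with input $I_n$, obeys

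$$z_{n+1}=\mathcal F(z_n+I_n),\qquad \mathcal F=F_a-kF_b. \tag{1}$$

Put

$$\mu=kb,\qquad \lambda=a-\mu,\qquad \epsilon=\frac{\lambda\mu}{a}-1 .$$

The crisis occurs at $\epsilon=0$. We fix $a>4$, a root $\mu_c$ of $\mu(a-\mu)=a$, and $0<b<\mu_c$, and vary $k$ near $\mu_c/b$. Then $\lambda,\mu>1$ and

$$\mathcal F(u)=\begin{cases}\lambda u,&|u|\le 1/a,\\ \operatorname{sgn}u-\mu u,&1/a\le|u|\le1/b.\end{cases}$$

The values $a=6$, $b=3.42$, $k=1.3811$ of [5] give $\epsilon\simeq0.005$.

Throughout, $|\epsilon|\le\eta$ and $|I_n|\le\eta$ with $\eta$ small, and $\hat\eta=\eta\log(1/\eta)$. The letter $C$ denotes constants independent of $\eta$ and of the input. Distances between measures are in total variation, and null sets are ignored. If $|z_0|\le1/\mu$, then $|z_n|\le(1+\eta)/\mu$ for all $n$, so only the branches displayed above are used.

The boundary between the two states moves with the input. It is the bounded orbit $p_n$ of the central branch. Define

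$$p_n=-\sum_{m\ge0}\lambda^{-m}I_{n+m},\qquad W_n=a\sum_{m\ge1}\lambda^{-m}I_{n+m}=-\frac{a}{\lambda}p_{n+1},$$

$$v_n=z_n-p_n,\qquad s_n=\operatorname{sgn}v_n,\qquad \xi_n=\frac{\mu|v_n|}{1+s_nW_n}.$$

Write $s=s_n$. Since $z_n+I_n=v_n-W_n/a$, Eqn. (1) gives $sv_{n+1}=\lambda|v_n|$ if $|v_n|\le(1+sW_n)/a$, and $sv_{n+1}=1+sW_n-\mu|v_n|$ otherwise.

Let $\alpha=\mu/a$ and $\beta=1-\alpha$. Let $T(\xi)=\min\{\xi/\alpha,(1-\xi)/\beta\}$ be the full skew tent map, which preserves Lebesgue measure on $(0,1)$. For $\xi_n<1$ we obtain exactly

$$s_{n+1}=s,\qquad \xi_{n+1}=(1+h^s_n)\,T(\xi_n),\qquad 1+h^s_n=(1+\epsilon)\frac{1+sW_n}{1+sW_{n+1}}, \tag{2}$$

and for $\xi_n>1$,

$$s_{n+1}=-s,\qquad \xi_{n+1}=\mu\,\frac{1+sW_n}{1-sW_{n+1}}\,(\xi_n-1). \tag{3}$$

Note that $|h_n^s|\le C\eta$. We say that the pair *escapes* at step $n$ if (2) gives $\xi_{n+1}>1$. This happens on an interval around $\alpha$, the *hole*, of length $q/(1+q)$, where $q=[h^s_n]_+=\max(h_n^s,0)$.

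For a constant input, $h^s_n=\epsilon$ in both states. A static bias rescales each half of the map without changing its escape rate. This fact governs what follows.

We also need to know how quickly a density inside one state becomes flat.

**Lemma.** *There is $\theta<1$ with the following property for small $\eta$. Let $\xi_0$ be uniform on a subinterval of $(0,1)$ of length $\ell$, and let it evolve by (2). Let $\rho_n$ be the density on $(0,1)$ of the orbits that have not escaped, and $S_n$ its mass. Then*

$$\int_0^1|\rho_n-S_n|+\sup_{[\alpha/2,\,(1+\alpha)/2]}|\rho_n-S_n|\le C(\hat\eta+\iota_n), \tag{4}$$

*where $\iota_n=\theta^n/\ell$. If the interval is $(0,\ell)$, one may take $\iota_n=\min(1,\theta^n/\ell)$. In particular, the probability of escape at step $n$ is at most $C[h_n^s]_+(1+\iota_n)$.*

*Proof.* We expand in step functions, a standard device for piecewise linear maps [17]. Let $\mathbf 1_y$ be the indicator of $(0,y)$. Put $g=1+h_n^s$, $y_{n+1}=\min(g,1)$ and $y'=\min(gT(y),1)$. One step acts as

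$$\mathbf 1_y\mapsto\frac{\alpha}{g}\mathbf 1_{y'}\quad(y\le\alpha),\qquad 
\mathbf 1_y\mapsto\frac1g\mathbf 1_{y_{n+1}}-\frac{\beta}{g}\mathbf 1_{y'}\quad(y>\alpha).$$

Call the term containing $\mathbf 1_{y'}$ the descendant, and call $|c|y$ the size of a term $c\mathbf 1_y$. Choose $\theta<1$ with $\max(\alpha,\beta)/g\le\theta^2$ at all steps.

Along a line of descent, $|c|$ is multiplied by at most $\theta^2$ per step. The size does not increase while $y\le\alpha$, and when $y>\alpha$ the number $|c|$ is at most $1/\alpha$ times the size. So no term has more than $1/\alpha$ times the size of any of its ancestors. Moreover, the first descendant of $c\mathbf 1_{y_n}$ has size at most $|c|\beta T(y_n)=|c|(1-y_n)\le C\eta|c|$.

Write $\rho_n=c_n\mathbf 1_{y_n}+R_n$, with $c_0=0$ and $y_0=1$. Here $R_n$ collects the descendants of the (at most two) initial terms and of the terms $c_m\mathbf 1_{y_m}$ with $m<n$. The sum $r_n$ of their sizes satisfies

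$$r_n\le \frac2\alpha\,\iota_n+\sum_{m=1}^{n-1}K_m|c_{n-m}|,\qquad K_m=\min(C\eta,\theta^{2m}).$$

Since $|S_n-c_ny_n|\le r_n$, we have $|c_n|\le2(1+r_n)$. Also

$$\iota_{n-m}\le\theta^{-m}\iota_n,\qquad \sum_mK_m\le C\hat\eta,\qquad \sum_mK_m\theta^{-m}\le C\sqrt\eta\le\tfrac14 .$$

Induction on $n$ now gives $r_n\le4\sum_mK_m+4\iota_n/\alpha$. Finally, $\int|R_n|\le r_n$, $|R_n(\xi)|\le r_n/\xi$ and $|c_n-S_n|\le r_n+C\eta|c_n|$. These bounds give (4). ∎

## 3. The relay network model

Take $N$ pairs. Attach to each a self-excitatory threshold neuron $\sigma^j=\pm1$, its *relay*, and couple the pairs through the relays:

$$z^j_{n+1}=\mathcal F\Big(z^j_n+E^j_n+\sum_{l\ne j}J_{jl}\sigma^l_n\Big),\qquad 
\sigma^j_{n+1}=\operatorname{sgn}(z^j_n+\zeta\sigma^j_n). \tag{5}$$

Here $\zeta=1/(a\lambda)$. A relay records which of the levels $\pm\zeta$ was last exceeded, so it is also the usual two-level filter for measuring residence times [2].

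The external inputs $E^j_n$ are arbitrary sequences with $|E^j_n|+\sum_l|J_{jl}|\le\eta$. The only randomness is in the initial point: $z_0$ is uniform on $[-1/\mu,1/\mu]^N$, and $\sigma_0$ is fixed arbitrarily.

If the relays are frozen in a configuration $\sigma$, each pair receives a prescribed input. Section 2 then supplies *frozen coordinates* $(s^j,\xi^j)$ and numbers $q^j_n(\sigma)=[h_n^{\sigma^j}]_+$. The *reduced chain* is the Markov chain on $\{\pm1\}^N$ in which, at step $n$, the spins flip independently with probabilities $q^j_n(\sigma)$.

Let $d$ be an upper bound for all these probabilities, with $0<d\le C\eta$. For a sufficiently large constant $K$, put

$$L_0=\lceil K\log(1/\eta)\rceil,\qquad L=\lceil K\log(1/(\eta d))\rceil .$$

Then $dL\le C\hat\eta$, so $L$ is short compared with the switching time $1/d$.

**Theorem 1.** *Fix $N$ and $H>0$, and let $\eta$ be small. Let $L_0\le n_0\le n_1\le n_0+H/d$. The relays of (5) can be coupled to the reduced chain started from $\sigma_{n_0}$ so that, with probability at least $1-C\hat\eta$, both make the same flips in the same order during $[n_0,n_1]$, with corresponding flips at most $L$ steps apart. The constant $C$ depends on $N$ and $H$, but not on $n_0$, $d$, $J$ or the inputs.*

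It matters that $d$ may be much smaller than $\eta$. In Section 4 the switching is far slower than the size of the input would suggest.

*Proof.* Let $U(n,\sigma)$ be the law at time $n$ under which the relays equal $\sigma$, all $s^j=\sigma^j$, and the frozen coordinates $\xi^j$ are independent and uniform on $(0,1)$. We show that the network nearly returns to a law of this form after each flip. While $s^j=\sigma^j$ we have $\sigma^jz^j\ge-C\eta>-\zeta$, so relay $j$ does not move.

*Step 1: a bound valid at all times.* This step is a growth lemma of the usual kind [10, 18]. At each time, record the position of every $z^j$ relative to four cut points: $\pm\zeta$ and the two values at which the argument of $\mathcal F$ equals $\pm1/a$. This itinerary determines the relays and hence the inputs. By induction, given the itinerary before time $n$, the vector $z_n$ is uniform on a box. Denote its side lengths by $\ell^j_n$.

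Let $\Lambda=\min(\lambda,\mu)$ and fix $m$ with $\Lambda^m\ge8$. Hold the coordinates other than $z_n^j$ fixed. The next $m$ steps cut side $j$ into at most $5^m$ pieces. A piece of length $\ell'$ has conditional probability $\ell'/\ell^j_n$ and gives $\ell^j_{n+m}\ge8\ell'$. Each piece thus contributes at most $1/(8\ell^j_n)$ to the conditional mean of $1/\ell^j_{n+m}$.

At $\eta=0$ we have $\pm\zeta\mapsto\pm1/a\mapsto\pm1/\mu\mapsto0$, so no orbit meets the cut points more than twice. By continuity and compactness there is $\ell_*>0$ such that, for small $\eta$, a side shorter than $\ell_*$ is cut at no more than two of the $m$ steps, and into at most four pieces. Therefore

$$\mathbb E\frac1{\ell^j_{n+m}}\le\frac12\,\mathbb E\frac1{\ell^j_n}+\frac{5^m}{\ell_*}.$$

A single step increases this mean by a factor of at most 5. Hence $\mathbb E(1/\ell^j_n)\le C$ for all $n$. In particular, $z^j_n$ has a density bounded by $C$.

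*Step 2: the start of the window.* Take $C_1$ large. By Step 1, with probability at least $1-C\hat\eta$ we have $|z^j_n|>C_1\eta$ for all $j$ and all $n_0-L_0\le n\le n_0+1$.

On this event no $z^j$ changes sign, since a sign change requires $|z^j|\le C\eta$ just before or just after it. Also, $|z^j|$ grows geometrically while it is below $\zeta$, so it exceeds $\zeta$ before time $n_0$. Thus $\sigma^j_{n_0}=\operatorname{sgn}z^j_{n_0}=\operatorname{sgn}z^j_{n_0+1}$. As $|p_n|\le C\eta$, the frozen coordinates at time $n_0$ satisfy $s^j=\sigma^j$ and $\xi^j<1$.

Restrict each box to the sub-box where these last two conditions hold. The weighted sum of inverse side lengths remains bounded by $C$, because the weight shrinks at least in proportion to each side. Apply the Lemma to each side. The probability of an escape in the next $L$ steps is at most $CdL\le C\hat\eta$. So, up to an error $C\hat\eta$, the relays stay at $\sigma_{n_0}$ and the network reaches $U(n_0+L,\sigma_{n_0})$.

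*Step 3: the first escape.* Start from $U(n,\sigma)$. Until an escape occurs, the pairs evolve independently. Put $e_t=\hat\eta+\theta^{t-n}$, so that $\sum_{t=n}^{n_1}de_t\le C\hat\eta$. The Lemma with $\ell=1$ gives $S^j_{t+1}=(1-q^j_t)S^j_t+O(de_t)$, and hence

$$S^j_t=\prod_{n\le t'<t}(1-q^j_{t'})+O(\hat\eta).$$

Let $\pi(t,j)$ be the probability that the first move of the chain is a flip of spin $j$ alone at step $t$. Consider the event that the first escape is by pair $j$ alone at step $t$. By (4), the law of the state at time $t+1$, restricted to this event, is within $Cde_t$ of $\pi(t,j)$ times the following product law: $\xi^j$ is uniform on $(1,1+q^j_t)$, and the other $\xi^l$ are uniform on $(0,1)$.

These errors sum to at most $C\hat\eta$. The probabilities of no move also agree within $C\hat\eta$. A multiple first flip has probability at most $Cd$ in the chain, so by total mass a multiple first escape has probability at most $C\hat\eta$.

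We discard the cases $q^j_t<\eta d$ and $t>n_1-L$. Their total weight is at most $NH\eta+NdL$.

*Step 4: recovery after an escape.* Start from the product law of Step 3, and let $\sigma'$ be $\sigma$ with spin $j$ reversed. For the moment hold all relays except $j$ fixed. The input of pair $j$ then remains the frozen one, since there is no self-coupling.

By (3), at time $t+2$ we have $s^j=-\sigma^j$, and $\xi^j$ is uniform on $(0,\ell)$ with $\ell\ge\eta d$. By the Lemma, pair $j$ escapes again before $t+L$ with probability at most $CdL$, and $\xi^j_{t+L}$ is uniform up to $C\hat\eta$. Except with probability $\eta$, we have $\xi^j_{t+2}\ge\eta^2d$. Then $\xi^j$ grows geometrically past $\alpha$, where $|z^j|\ge1/a-C\eta>\zeta$. Apart from the exceptional cases just listed, relay $j$ therefore flips exactly once, at a time $\tau\le t+L$.

Condition on the orbit of pair $j$. Every other pair $l$ now has a prescribed input: that of $\sigma$ before $\tau$, and that of $\sigma'$ from $\tau$ on. Use the coordinates of Section 2 for this input.

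For $t'\le\tau$, the numbers $p_{t'}$ and $W_{t'}$ differ from those of $\sigma$ by at most $C\eta\lambda^{-(\tau-t')}$. For $t'\ge\tau$ they equal those of $\sigma'$. So the initial law of pair $l$ is within $C\eta$ of uniform in the new coordinates, and its hole lengths up to time $t+L$ sum to at most $dL+C\eta$. By the Lemma, up to an error $C\hat\eta$, pair $l$ does not escape and is uniform at time $t+L$.

On this event the other relays would not have moved, so holding them fixed changed nothing. Up to $C\hat\eta$, the network makes the single flip $j$ and arrives at $U(t+L,\sigma')$.

*Step 5: iteration.* The chain moves during a given stretch of $L$ steps with probability at most $NdL$. Let $\Phi_n$ be the least failure probability of a coupling on $[n,n_1]$ started from $U(n,\sigma)$, maximized over $\sigma$. Since $\sum_j\pi(t,j)\le Nd$, Steps 3 and 4 give

$$\Phi_n\le C\hat\eta+Nd\sum_{n<n'\le n_1}\Phi_{n'}.$$

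Hence $\Phi_n\le Ce^{NH}\hat\eta$. Together with Step 2, this proves the theorem. ∎

We first apply the theorem to the setting of [5], where $\epsilon>0$, $\langle n\rangle\simeq1/\epsilon$, and the signal is of the order of $\delta_c=\epsilon/\mu$.

**Corollary.** *Let $N=1$ and $I_n=\delta\sin2\pi\omega n$. Let $\epsilon\to0^+$ and $\delta\to0$, with $\omega/\epsilon$ bounded and $\delta/\epsilon$ arbitrary. On windows of $H/\epsilon$ steps after time $L_0$, the flip times of the relay, multiplied by $\epsilon$, converge to a Poisson process of constant rate 1.*

*Proof.* By (2),

$$h^s_n-\epsilon=(1+\epsilon)\,\frac{s(W_n-W_{n+1})}{1+sW_{n+1}}.$$

The sinusoid $W_n-W_{n+1}$ has amplitude $2a\delta|\sin\pi\omega|/|\lambda-e^{2\pi i\omega}|\le C\delta\omega$. Over the window, the reduced chain can therefore be coupled to the chain with constant flip probability $\epsilon$, with failure probability at most $CH\delta\omega/\epsilon\to0$. Apply Theorem 1 with $\eta=\max(\epsilon,\delta)$ and $d=2\epsilon$. ∎

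At the values $\delta=0.0005$ and $\omega=1/400$ of [5], this formula gives a modulation of $h^s_n$ of only about 3%.

The limiting residence times are exponential. The weight of the window of half-width $1/(4\omega)$ around $(j-\frac12)/\omega$ is then

$$P_j=e^{-(j-3/4)/(\omega\langle n\rangle)}-e^{-(j-1/4)/(\omega\langle n\rangle)}.$$

This is largest at $2\omega\langle n\rangle=1/\log\frac{4j-1}{4j-3}\simeq0.91,\ 2.97,\ 4.98,\dots$ Maxima near the reported frequencies thus survive in a limit where the signal has no effect on the transitions. They are the background maxima of [7]. A histogram based on $\operatorname{sgn}z_n$ may also count brief crossings of zero that never reach the other attractor, and the Corollary does not concern those.

## 4. The clocked ring model

Two additions produce a true resonance. The first is a fast carrier, an idea familiar from vibrational resonance [19]. Here the carrier opens the holes by an amount that does not rescale with a static bias, which removes the cancellation found in Section 2. The second is a one-way ring with a sign reversal, a known way of making bistable elements oscillate [20].

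Let $\epsilon<0$, $0<\Delta\le|\epsilon|$ and $N\ge2$. In (5), give pair $j$ the total input

$$I^j_n=c\,(-1)^n+\Delta\,\sigma^{j-1}_n+\delta\sin2\pi\omega n,\qquad \sigma^0=-\sigma^N. \tag{6}$$

The clock $(-1)^n$ can be the output of one self-inhibitory threshold neuron. With $\kappa=a/(\lambda-1)$ and $d_0=\kappa\Delta|\epsilon|/2$, set

$$c=\frac{(\lambda+1)\,|\epsilon|\,(1+\kappa\Delta D)}{a\,(2-|\epsilon|)},\qquad \delta=A\Delta,\qquad 2\pi\omega=\Omega d_0 .$$

As shown below, an isolated clocked pair switches at a mean rate $d_0[D]_+$ to leading order. So $D$ is the distance from crisis, and plays the part of the noise intensity. Write

$$r=1+D,\qquad \langle n\rangle=\frac{N}{rd_0},\qquad y=2\pi\omega\langle n\rangle=\frac{N\Omega}{r}.$$

The response is measured along a single orbit by the Fourier amplitude of the last relay,

$$X_n=\frac2n\Big|\sum_{m<n}\sigma^N_m\,e^{-2\pi i\omega m}\Big|.$$

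**Theorem 2.** *Fix $N\ge2$, $\Omega>0$, $A\ge0$ and $D$ with $|D|+A<1$. The following hold uniformly in $0<\Delta\le|\epsilon|$.*

*(i) Let $A=0$. As $n\to\infty$ and then $\epsilon\to0^-$, the first complete residence time of $\sigma^N$ after time $n$, divided by $\langle n\rangle$, converges in law to the gamma distribution of shape $N$ and mean 1.*

*(ii) There is a number $X$ such that $\lim_{\epsilon\to0^-}\limsup_{n\to\infty}\mathbb E|X_n-X|=0$. As $A\to0$, we have $X=AG+O(A^2)$, locally uniformly in $(\Omega,D)$, where*

$$G=\frac{2}{N\Omega}\left|\frac{1-\varphi}{1+\varphi}\right|,\qquad \varphi=\Big(1+\frac{iy}{N}\Big)^{-N}. \tag{7}$$

*(iii) Let $N\to\infty$, with $r$ in a compact subset of $(0,2)$. If $y>0$ is fixed and not an odd multiple of $\pi$, then $G=\frac{2}{ry}|\tan(y/2)|+o(1)$. If $y=\nu\pi+x/N$, with $\nu$ odd and $x$ bounded, then*

$$G=\frac{4N}{\nu\pi r}\,\frac{1+O(1/N)}{\sqrt{x^2+\nu^4\pi^4/4}}. \tag{8}$$

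*Proof.* *The flip rates.* Use the slow time $t=d_0n$, and put $f=\sigma^{j-1}+A\sin\Omega t$. For frozen relays, (6) gives

$$W_n=-(-1)^n\,\frac{|\epsilon|(1+\kappa\Delta D)}{2-|\epsilon|}+\kappa\Delta f+O(\Delta d_0).$$

By (2),

$$\begin{aligned}(1+sW_{n+1})\,h^s_n&=\epsilon+s\big[(1+\epsilon)W_n-W_{n+1}\big]\\
&=-|\epsilon|-s(-1)^n\big(|\epsilon|+2d_0D\big)-2d_0sf+O(\Delta d_0).\end{aligned}$$

When $s(-1)^n=1$ this is negative, and the hole is closed. On the other steps, $h^s_n=2d_0(D-sf)+O(|\epsilon|d_0)$.

Consider the continuous-time process in which spin $j$ flips at rate

$$\gamma_j=\big[D-\sigma^j(\sigma^{j-1}+A\sin\Omega t)\big]_+ . \tag{9}$$

Its transition matrix over a time $2d_0$ differs by $O(|\epsilon|d_0)$ from that of the reduced chain over two steps. Sampled at even steps, the two can therefore be coupled for a slow time $H$ with failure probability $O(|\epsilon|)$. Now apply Theorem 1 with $\eta=C|\epsilon|$ and $d=6d_0$. On every window of slow length $H$, the relays are approximated by the process (9), uniformly in the position of the window.

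*The limit process.* Say that there is a wall at $j$ if $\sigma^j\ne\sigma^{j-1}$. Since $|D|+A<1$,

$$\gamma_j=\tfrac12(1-\sigma^j\sigma^{j-1})\,(r-\sigma^jA\sin\Omega t). \tag{10}$$

So walls move forward, each at a rate of at least $r-A>0$, and annihilate when they meet. Their number is odd because $\sigma^0=-\sigma^N$. The $2N$ states with one wall form a closed cycle, along which $\sigma^N$ changes sign every $N$ moves.

From any state and starting time, the state $(+,\dots,+)$ is occupied one time unit later with probability bounded below. By Doeblin's argument, the process forgets its initial state exponentially fast and has a unique periodic law, which is carried by the cycle.

For $A=0$ this law is uniform, and a residence time is a sum of $N$ independent exponential times of rate $r$. Applying the approximation to a long window centred at $n$ proves (i).

Let $m_j(t)$ be the mean of $\sigma^j$ under the periodic law, and let $Z$ be the period average of $2m_N(t)e^{-i\Omega t}$. Because of the exponential loss of memory, the average of $2\sigma^Ne^{-i\Omega t}$ over any window of length $H$ differs from $Z$ by $O(H^{-1/2})$ in mean, whatever the initial state. The same holds for the network, with an extra error that vanishes with $\epsilon$ uniformly over windows. Divide $[L_0,n]$ into such windows, and let $n\to\infty$, then $\epsilon\to0^-$, then $H\to\infty$. This gives the limit in (ii), with $X=|Z|$.

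*The response.* From $\dot m_j=-2\,\mathbb E(\sigma^j\gamma_j)$ and (10),

$$\dot m_j=-r(m_j-m_{j-1})+2Aw_j(t)\sin\Omega t,\qquad m_0=-m_N,$$

where $w_j$ is the probability of a wall at $j$. The transition matrix over one period has 1 as a simple eigenvalue, so the periodic law depends smoothly on the parameters. Hence $w_j=1/N+O(A)$.

The homogeneous system has eigenvalues $-r(1-e^{i\pi\nu/N})$ with $\nu$ odd, and is therefore stable. It follows that $m_j=A\operatorname{Im}(\chi_je^{i\Omega t})+O(A^2)$, where

$$(r+i\Omega)\chi_j=r\chi_{j-1}+2/N,\qquad \chi_0=-\chi_N .$$

With $\psi=r/(r+i\Omega)$, so that $\psi^N=\varphi$, the solution is

$$\chi_j=\frac{2}{iN\Omega}\Big(1-\frac{2\psi^j}{1+\varphi}\Big).$$

Taking $j=N$ gives (7).

Finally, $\log\varphi=-iy-y^2/(2N)+O(N^{-2})$. For fixed $y$ this gives $\varphi\to e^{-iy}$. For $y=\nu\pi+x/N$ it gives $1+\varphi=(ix+\nu^2\pi^2/2)/N+O(N^{-2})$. Substitution in (7) proves (iii). ∎

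Eqn. (8) describes the resonance. For large $N$, the response has peaks at

$$\omega\simeq\frac{\nu}{2\langle n\rangle},\qquad \nu=1,3,5,\dots$$

Their heights $8N/(r\nu^3\pi^3)$ grow with $N$, while the response between them stays bounded. The power $G^2$ has a Lorentzian profile with relative full width $\nu\pi/N$ at half maximum. The first peak therefore has quality factor $N/\pi$.

If instead $\omega$ is fixed and $D$ is varied, the prefactor in (7) is constant, and $y=N\Omega/(1+D)$ sweeps through the same peaks. The time-scale matching condition proposed in [5] thus locates the maximum in both variables. Since $X=0$ when $A=0$, none of this is a background effect.

The resonance is present in the smallest ring. For $N=2$, Eqn. (7) becomes

$$G^2=\frac{4r^2+\Omega^2}{4r^4+\Omega^4}.$$

At fixed $r$ this has a unique maximum, at $\Omega^2=(2\sqrt5-4)r^2$. At fixed $\Omega$ it has a unique maximum at $r^2=(\sqrt5-1)\Omega^2/4$, provided that this $r$ is less than 2. In contrast, an uncoupled clocked pair with $D>A$ has $\dot m=-2Dm+2A\sin\Omega t$. Its response $G=2/\sqrt{4D^2+\Omega^2}$ is the monotonic two-state result of [9].

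The output amplitude $X$ does not depend on $\Delta$, whereas the input amplitude is $\delta=A\Delta$. The amplification $X/\delta$ is therefore unbounded. For any prescribed sharpness one first chooses $N$, then $A$ small, then $|\epsilon|$ small. The peak is then present in the deterministic network for every $\Delta\le|\epsilon|$.

## 4. Discussion

Theorem 2 establishes the frequency resonance sought in [5] in a stronger form. It concerns the output amplitude itself, it is arbitrarily sharp, and it is proved for the deterministic dynamics. It also gives an affirmative answer to the question of spatiotemporal SR in networks of excitatory-inhibitory pairs, when relays and a clock are allowed.

The peaks are sharp because $N$ successive chaotic escapes add up to a residence time with relative spread $N^{-1/2}$. At the level of the limit process this is the mechanism of noise-sustained oscillators [15, 16], and the factor $(1-\varphi)/(1+\varphi)$ is familiar from renewal theory [21]. What is new here is the derivation of such a process from a chaotic network with feedback, together with the exact cancellation in the single pair and its removal by a clock.

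The results are asymptotic near the crisis, and our constants are not uniform in $N$. The clock amplitude must be set with relative precision of order $\Delta$, and weaker signals require proportionally longer observation. We make no claim about the signal-to-noise ratio. The insensitivity of a single pair uses the piecewise linear activation function, and need not hold for sigmoidal neurons.

For sensory processing, the model shows that a circuit with no noise source can use its own chaos to select and amplify a weak signal in a narrow band, with the band tuned by the distance from crisis. Whether real neural circuits work in this way is a question for experiment.

## References

[1] R. Benzi, A. Sutera, A. Vulpiani, J. Phys. A 14 (1981) L453.

[2] L. Gammaitoni, P. Hänggi, P. Jung, F. Marchesoni, Rev. Mod. Phys. 70 (1998) 223.

[3] V. S. Anishchenko, A. B. Neiman, M. A. Safanova, J. Stat. Phys. 70 (1993) 183.

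[4] S. Nobukawa, H. Nishimura, Front. Appl. Math. Stat. 6 (2020) 19.

[5] S. Sinha, *Noise-free stochastic resonance in simple chaotic systems*, arXiv:chao-dyn/9903016.

[6] L. Gammaitoni, F. Marchesoni, S. Santucci, Phys. Rev. Lett. 74 (1995) 1052.

[7] M. H. Choi, R. F. Fox, P. Jung, Phys. Rev. E 57 (1998) 6335.

[8] F. Marchesoni, L. Gammaitoni, F. Apostolico, S. Santucci, Phys. Rev. E 62 (2000) 146.

[9] B. McNamara, K. Wiesenfeld, Phys. Rev. A 39 (1989) 4854.

[10] D. Dolgopyat, P. Wright, *The diffusion coefficient for piecewise expanding maps of the interval with metastable states*, arXiv:1011.5330.

[11] P. Bálint, Á. Komálovics, *ACIM instability of piecewise expanding maps through the lens of metastability*, arXiv:2609.11704.

[12] C. González-Tokman, J. Peters, *Jumping for diffusion in random metastable systems*, arXiv:2505.22996.

[13] D. Marcondes, S. Vaienti, *Metastability of random maps: a resolvent approach*, arXiv:2602.12400.

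[14] F. Schmüser, W. Just, H. Kantz, *Relation between coupled map lattices and kinetic Ising models*, arXiv:nlin/0002035.

[15] T. Prager, L. Schimansky-Geier, *Stochastic resonance in a non Markovian discrete state model for excitable systems*, arXiv:cond-mat/0310624.

[16] C. Zhou, J. Kurths, B. Hu, Phys. Rev. E 67 (2003) 030101.

[17] P. Góra, Ergodic Theory Dynam. Systems 29 (2009) 1549.

[18] N. Chernov, R. Markarian, *Chaotic Billiards*, American Mathematical Society, 2006.

[19] P. S. Landa, P. V. E. McClintock, J. Phys. A 33 (2000) L433.

[20] V. In, A. R. Bulsara, A. Palacios, P. Longhini, A. Kho, J. D. Neff, Phys. Rev. E 68 (2003) 045102.

[21] I. Goychuk, P. Hänggi, *Non-Markovian stochastic resonance*, arXiv:cond-mat/0303413.
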